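\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}\def\F{{\mathbb F}}\def\N{{\mathbb N}}\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\T{{\mathbb T}}\def\W{{\mathbb W}}
\def\PP{{\mathbb P}}\def\sss{{\mathbb S}}\def\one{{\mathbf 1}}
\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}\def\cO{{\mathcal O}}
\def\Spec{{\rm Spec\,}}\def\spzb{{\overline{\Spec\Z}}}
\def\SP{{\rm SP}}\def\THH{{\rm THH}}\def\THC{{\rm THC}}\def\Sym{{\rm Sym}}
\def\GL{{\rm GL}}\def\St{{\rm St}}\def\Hom{{\rm Hom}}\def\map{{\rm map}}
\def\Str{{\rm Str}}\def\sdim{{\rm sdim}}\def\gr{{\rm gr}}
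\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Hochschild homology of $\spzb$ and the zeta function]
{The topological Hochschild homology of $\spzb$\\ and the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Riemann--Roch modules which Connes and Consani attach to Arakelov divisors on $\spzb$ are stably the symmetric powers of the sphere spectrum. They form a filtered ring spectrum, whose topological Hochschild homology filters that of $\Z$ by the degree of divisors. We prove that this filtration jumps exactly at the logarithms of the prime powers. The jump at $p^k$ is a mapping torus, and at chromatic height $h$ its monodromy has the Lefschetz numbers of the Frobenius of $\PP^{h-1}(\F_{p^k})$. At height one the jumps are carried by circles, and their zeta function is that of Riemann. We also obtain, at every prime, a homotopy invariant Riemann--Roch formula with Serre duality.
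\end{abstract}

\maketitle

\section{Introduction}

Weil's proof of the Riemann hypothesis for a curve over a finite field takes place on the square of the curve, where one counts points by intersecting the diagonal with the graphs of the powers of Frobenius. To do the same for $\Spec\Z$ one needs a base over which to form the square. One also needs a reason why the intersections should reproduce the terms $\log p$, placed at the prime powers, of the explicit formula. In the approaches of A.~Connes \cite{Co} and C.~Deninger \cite{De} these terms come from a flow which has a periodic orbit of length $\log p$ for each prime $p$. Spaces carrying such orbits are known, for instance the adele class space and the scaling site \cite{CCscal}. They are built from the places of $\Q$ or from Frobenius maps.

A base was proposed by Connes and C.~Consani in \cite{CCprel,CCseg}. It is the simplest of Segal's $\Gamma$-rings, $\sss$, which is a combinatorial form of the sphere spectrum. Over $\sss$ the archimedean place acquires a local ring, and each divisor $D$ on $\spzb$ has a module of sections $H^0(D)$. The program of \cite{CCseg} is to treat the Riemann--Roch problem and Serre duality for $D$ by homotopy theory, in a setting where cyclic homology is available. Since then Connes and Consani have proved two Riemann--Roch formulas \cite{RR1,RR2}. The dimensions in these formulas are numbers of generators, and the degree is measured in base $3$ and in base $2$ respectively. The homotopy-theoretic side has developed without the archimedean norm. L.~Hesselholt's formula for zeta functions in terms of topological Hochschild homology \cite{He} concerns varieties over finite fields, and B.~Morin's work \cite{Mo} concerns special values. In the recent paper \cite{CCperi}, the loss of the information carried by norms is counted as a cost of passing from $\Gamma$-rings to spectra.

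In this paper we show that for the global sections $H^0(D)$ part of the norm does survive this passage, and that this part records exactly the prime powers. The starting point (Theorem \ref{thmtype}) is a stable equivalence
$$
H^0(D)\simeq \SP^n(\sss),\qquad n=\lfloor e^{\deg D}\rfloor,
$$
with the $n$-th symmetric power of the sphere spectrum. The $H^0(D)$ therefore form a filtered commutative ring spectrum $\cO$, which we take as the homogeneous coordinate ring of $\spzb$. The derived self-intersection of the diagonal, $\cO\otimes_{\cO\otimes\cO}\cO$, assigns to each divisor a spectrum $\THH(D)$ with an action of the circle $\T$. The colimit of these spectra is B\"okstedt's $\THH(\Z)$. Let $J_n$ be the jump of $\THH(D)$ at $\deg D=\log n$. The definition of $J_n$ uses the addition, the multiplication and the size of integers, and makes no reference to primes. Our main result is the following.

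\begin{thm}\label{main}
Let $n\geq 2$. The spectrum $J_n$ is contractible if and only if $n$ is not a prime power. For $n=p^k$, its suspension is the mapping torus of an automorphism $\sigma$ of a spectrum $M_n$, and the following hold.

$(i)$ The first non-zero homotopy group of $M_n$ is $\pi_{k(2p-1)}M_n=\Z/p$. The logarithm of its order is thus the von Mangoldt function $\Lambda(n)$.

$(ii)$ Let $h\geq 1$, and let $\cH_h$ be completed Morava $E$-homology of height $h$ at $p$, extended to the fraction field. Then $\cH_h(M_n)$ is finite dimensional and, for all $m\in\Z$,
\begin{equation}\label{lef}
\Str\big(\sigma^m\,\big|\,\cH_h(M_n)\big)=\#\{x\in\PP^{h-1}(\F_{n})\mid {\rm Frob}_p^m(x)=x\}.
\end{equation}

$(iii)$ After $K(1)$-localization at $p$, the $\T$-spectrum $J_n$ is the Thom spectrum of a vector bundle of rank $2k-1$ over the circle $\T/C_k$.
\end{thm}

If one gives $\T$ the length $\deg D=k\log p$, the circle in $(iii)$ is an orbit of length $\log p$ traversed $k$ times. So the jumps correspond to the periodic orbits of \cite{Co,De} and their iterates. Taking $m=0$ in \eqref{lef} gives, for $\Re(s)>h$,
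\begin{equation}\label{zeta}
\exp\Big(\sum_{n=p^k}\frac{\sdim\,\cH_h(M_n)}{k}\,n^{-s}\Big)=\zeta(s)\,\zeta(s-1)\cdots\zeta(s-h+1).
\end{equation}
Height one, that is topological $K$-theory, gives the Riemann zeta function itself.

At height one we determine $\THH(D)$ completely, together with its dual. Let $\THH_p(D)$ and $\THC_p(D)$ be the Hochschild homology and cohomology of $\cO$ after $K(1)$-localization at $p$. Let $V_d=\C(1)\oplus\cdots\oplus\C(d)$, where $z\in\T$ acts on $\C(j)$ by $z^j$.

\begin{thm}\label{rr}
Let $p$ be a prime, $D$ a divisor on $\spzb$ and $d=\lfloor\deg D/\log p\rfloor$.

$(i)$ For $d\geq 0$ there is a $\T$-equivariant equivalence $\THH_p(D)\simeq L_{K(1)}S^{V_d}$. For $d<0$, $\THH_p(D)=0$.

$(ii)$ The spectrum $\THC_p(D)$ is the $K(1)$-local dual of $\THH_p(D')$, where $D'=\{p\}-D$ if $\deg D\notin\Z\log p$, and $D'=-D$ otherwise.
\end{thm}

Define $h^0_p(D)$ and $h^1_p(D)$ by $\THH_p(D)\simeq L_{K(1)}S^{2h^0_p(D)}$ and $\THC_p(D)\simeq L_{K(1)}S^{-2h^1_p(D)}$, with the value $0$ when the spectrum vanishes. Then $h^1_p(D)=h^0_p(D')$, and
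\begin{equation}\label{rrformula}
h^0_p(D)-h^1_p(D)=\Big\lfloor\frac{\deg D}{\log p}\Big\rfloor,\qquad\quad
\sum_p h^0_p(D)\log p=\sum_{n\leq e^{\deg D}}\Lambda(n).
\end{equation}
The first formula is a Riemann--Roch formula at every prime, in which the dimensions are homotopy invariants. For $p=2$ it recovers the dimensions of \cite{RR2} up to constant shifts. The second formula identifies the total contribution of the finite places with Chebyshev's function.

We rely on the classical theory of the spectra $\SP^n(\sss)$, due to Nakaoka \cite{Na}, Welcher \cite{We} and Mitchell--Priddy \cite{MP}. In particular it is classical that $\SP^n(\sss)$ changes only at prime powers. The ring structure on the layers of the mod $p$ analogue of this filtration is studied by Sankar \cite{Sa}, and the inverse of the Euler factor of \eqref{zeta} is familiar from Rezk's work on Hecke operators in Morava $E$-theory \cite{Re}. For the Hochschild homology of filtered rings see \cite{Br,AS}, and for the relation between cyclic homology and the logarithm of a Hilbert series see \cite{Ig}. The spheres $S^{V_d}$ occur in the work of Hesselholt and Madsen on truncated polynomial algebras \cite{HM}, and Lemma \ref{lemtrunc} is a variant of their computation. What is new here is the identification of $H^0(D)$, and the determination of the Hochschild homology of $\spzb$ in Theorems \ref{main} and \ref{rr}.

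Our results concern the field $\Q$ and the finite places. They do not produce the archimedean term of the explicit formula, and they give no information on the zeros of $\zeta$. They also do not provide the proof of the theta Riemann--Roch formula without Poisson summation which is asked for in \cite{CCseg}.

In Section \ref{secttype} we determine the stable homotopy type of $H^0(D)$, both over $\sss$ and over the base $\sss[\pm1]$ of \cite{CCseg}. In Section \ref{sectjump} we construct $(M_n,\sigma)$ and prove Theorem \ref{main} except for part $(iii)$. Section \ref{sectone} is devoted to height one. It contains the proofs of that part and of Theorem \ref{rr}, and the comparison of the two bases.

\section{The stable homotopy type of $H^0(D)$}\label{secttype}

We recall that an $\sss$-module, or $\Gamma$-set, is a pointed functor $F$ from finite pointed sets to pointed sets. A $\Gamma$-space is a simplicial $\Gamma$-set. The values of $F$ on the simplicial spheres $S^m$ form a symmetric spectrum, which we again denote by $F$, and this construction is lax symmetric monoidal. We use the following standard facts (see \cite[Chapter 2]{DGM} and \cite{Sch}).
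\begin{enumerate}
\item[(A)] The space $F(S^m)$ is $(m-1)$-connected.
\item[(B)] An inclusion $F'\subset F$ gives a cofibre sequence of spectra $F'\to F\to F/F'$. The map $F\vee G\to F\times G$ is a stable equivalence.
\item[(C)] A map of $\Gamma$-spaces is a stable equivalence if it is a weak equivalence on each finite pointed set, or if it is a stable equivalence in each simplicial degree.
\end{enumerate}

\subsection{The modules of sections}

For a finite pointed set $X$, let $H\Z(X)$ and $H\N(X)$ be the sets of functions on $X\setminus\{*\}$ with values in $\Z$ and $\N=\{0,1,\ldots\}$. They push forward by summation over fibres. We write $\phi=\phi^+-\phi^-$ for the decomposition into positive and negative parts, and $|\alpha|=\sum_x\alpha(x)$ for $\alpha\in H\N(X)$. Push-forward does not increase $|\alpha|$.

Let $D=\sum a_p\{p\}+a\{\infty\}$ be an Arakelov divisor, of degree $\sum a_p\log p+a$, and let $\lambda=e^{\deg D}$. The positive generator of the fractional ideal of $D$ identifies this ideal with $\Z$, and the bound $e^a$ with $\lambda$. The module of sections of $D$ over $\sss$, as defined in \cite{RR2}, becomes
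$$
H^0(D)(X)=\{\phi\in H\Z(X)\mid |\phi^+|\leq\lambda,\ |\phi^-|\leq\lambda\}.
$$
Over $\sss[\pm1]$ the module of sections is the $\pi_1$ of the $\Gamma$-space ${\bf H}(D)$ of \cite{CCseg}, namely
$$
\Vert H\Z\Vert_\lambda(X)=\{\phi\in H\Z(X)\mid |\phi^+|+|\phi^-|\leq\lambda\}.
$$
Both contain $\SP^\lambda(X)=\{\alpha\in H\N(X)\mid|\alpha|\leq\lambda\}$, which is the $\lfloor\lambda\rfloor$-fold symmetric product of $X$. The spectrum $\SP^n$ is the $n$-th symmetric power of the sphere spectrum. We set $R_n=\SP^n/\SP^{n-1}$, so that $R_1=\sss$.

\subsection{Cancellation of opposite divisors}

Let $U\subset\N^r$ be a non-empty finite lower set for the product order. We define a $\Gamma$-set by
$$
G_U(X)=\{(\alpha_1,\ldots,\alpha_r)\in H\N(X)^r\mid(|\alpha_1|,\ldots,|\alpha_r|)\in U\}.
$$

\begin{lem}\label{lemaxes}
Let $m_i$ be the largest element of $U$ on the $i$-th axis. The inclusion $\bigvee_i\SP^{m_i}\to G_U$ is a stable equivalence.
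\end{lem}
\proof The wedge is $G_{U_0}$, where $U_0$ is the part of $U$ on the axes. We pass from $U_0$ to $U$ through lower sets, adding one element $w$ at a time. The corresponding quotient is the functor
$$
X\mapsto\bigwedge_{w_i>0}R_{w_i}(X).
$$
There are at least two factors, so by (A) its value on $S^m$ is $(2m-1)$-connected. The associated spectrum is contractible, and (B) gives the result. \endproof

For $r=2$, let $F_U(X)$ be the set of $\phi\in H\Z(X)$ with $(|\phi^+|,|\phi^-|)\in U$. It is the image of the map $\pi:G_U\to H\Z$, $\pi(\alpha,\beta)=\alpha-\beta$, and is thus a $\Gamma$-set.

\begin{prop}\label{propcone}
Let $c$ be the largest integer with $(c,c)\in U$, and let $\delta(\gamma)=(\gamma,\gamma)$. Then
$$
\SP^c\stackrel{\delta}{\longrightarrow}G_U\stackrel{\pi}{\longrightarrow}F_U
$$
is a cofibre sequence of spectra.
\end{prop}
\proof We order $G_U(X)$ by $(\alpha,\beta)\leq(\alpha+\gamma,\beta+\gamma)$ for $\gamma\in H\N(X)$. Push-forward preserves this order, so the nerves $B(X)$ form a $\Gamma$-space. Comparable elements lie in the same fibre of $\pi$, and the fibre over $\phi$ has the least element $(\phi^+,\phi^-)$. Hence $B(X)\to F_U(X)$ is a weak equivalence for every $X$.

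A $q$-simplex of $B(X)$ is given by its first vertex $(\alpha,\beta)$ and its increments $\gamma_1,\ldots,\gamma_q$. Thus $B_q=G_{U_q}$, where
$$
U_q=\big\{(x,y,z_1,\ldots,z_q)\in\N^{q+2}\ \big|\ \textstyle(x+\sum z_i,\ y+\sum z_i)\in U\big\}.
$$
Let $C(X)\subset B(X)$ be generated by all the vertices and by the edges from $0$ to $\delta(\gamma)$, $\gamma\in\SP^c(X)$. The $\Gamma$-space $C$ is the mapping cone of $\delta$, and
$$
C_q=G_U\vee\bigvee_{i=1}^q\SP^c,
$$
where the $i$-th copy of $\SP^c$ consists of the simplices whose only non-zero entry is $\gamma_i$. By Lemma \ref{lemaxes} for $U$ and for $U_q$, the same wedge of symmetric powers maps to both $C_q$ and $B_q$ by stable equivalences. So $C_q\to B_q$ is a stable equivalence for each $q$. By (C), so are $C\to B$ and $B\to F_U$. \endproof

\begin{thm}\label{thmtype}
Let $D$ be a divisor on $\spzb$ and $\lambda=e^{\deg D}$.

$(i)$ The inclusion $\SP^\lambda\to H^0(D)$ is a stable equivalence.

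$(ii)$ The spectrum $\Vert H\Z\Vert_\lambda$ is the cofibre of the diagonal $\SP^{\lambda/2}\to\SP^\lambda\times\SP^\lambda$.
\end{thm}
\proof Let $n=\lfloor\lambda\rfloor$.

$(i)$ For $U=\{0,\ldots,n\}^2$ one has $F_U=H^0(D)$, $G_U=\SP^n\times\SP^n$ and $c=n$. The map $\SP^n\vee\SP^n\to G_U$ given by the inclusion of the first factor and by $\delta$ has a triangular matrix with identities on the diagonal. It is therefore a stable equivalence, and the first factor maps by an equivalence to the cofibre of $\delta$.

$(ii)$ For $U=\{(x,y)\mid x+y\leq n\}$ one has $F_U=\Vert H\Z\Vert_\lambda$ and $c=\lfloor\lambda/2\rfloor$. The inclusion $G_U\subset\SP^n\times\SP^n$ is a stable equivalence by Lemma \ref{lemaxes} and (B). \endproof

\subsection{The layers $R_n$}\label{sectlayers}

We recall the facts on symmetric powers that we need.
\begin{enumerate}
\item[(D)] (Dold--Thom.) The colimit of the $\SP^n$ is the Eilenberg--MacLane spectrum $H\Z$.
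\item[(N)] (Nakaoka \cite{Na}; see also \cite{MP,AD}.) For $n\geq2$ the spectrum $R_n$ is contractible unless $n$ is a prime power. For $j\geq1$ the integral homology groups of $R_{p^j}$ are finite $p$-groups. Its mod $p$ cohomology has as a basis the admissible Steenrod monomials of length $j$ which do not end in the Bockstein.
\item[(MP)] (Mitchell--Priddy \cite{MP}.) Let $L(j)=\Sigma^{-j}R_{p^j}$. For $j\geq 1$, the summand of $\Sigma^\infty B(\Z/p)^j_+$ split off at $p$ by the Steinberg idempotent of $\GL_j(\F_p)$ is $L(j)\vee L(j-1)$.
\end{enumerate}
The lowest monomial in (N) is $P^{p^{j-1}}\cdots P^pP^1$, with $P^i=Sq^{2i}$ for $p=2$, and its Bockstein is non-zero. So for $j\geq1$ the first non-zero homotopy group of $R_{p^j}$ is
\begin{equation}\label{bottom}
\pi_{2p^j-2}\,R_{p^j}=\Z/p.
\end{equation}

Fix $p$ and $h\geq1$. Let $K(h)$ and $E_h$ be the Morava theories, and let $E^\vee_*X=\pi_*L_{K(h)}(E_h\wedge X)$. We define $\cH_h(X)$ as the tensor product of $E^\vee_*X$ with the fraction field of $\pi_0E_h$. By periodicity we regard it as a $\Z/2$-graded vector space over this field, which has characteristic zero. The functor $\cH_h$ takes cofibre sequences to long exact sequences. If $E^\vee_*X$ is finite free, then its rank is the dimension of $K(h)_*X$, and the K\"unneth formula holds for $X$ (see \cite[\S8]{HS}). Set
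\begin{equation}\label{poly}
r_j=p^{\binom j2}\binom hj_{\!p},\qquad Q_h(x)=\sum_{j\geq0}(-1)^jr_jx^j=\prod_{i=0}^{h-1}(1-p^ix),
\end{equation}
where $\binom hj_p$ is the Gaussian binomial coefficient and the last equality is Gauss's binomial theorem. The next lemma goes back to Welcher \cite{We}. We include a short derivation.

\begin{lem}\label{lemrank}
The module $E^\vee_*R_{p^j}$ is free of rank $r_j$ and is concentrated in degrees congruent to $j$ modulo $2$.
\end{lem}
\proof Let $W=(\Z/p)^j$, $j\geq 1$. The module $E^\vee_*BW_+$ is finite free and even. By the character theory of \cite{HKR}, after a rational extension of scalars it becomes the permutation representation of $\GL_j(\F_p)$ on $\Hom(\F_p^h,W)$. The Steinberg summand is therefore free and even, and its rank is the multiplicity of the Steinberg representation $\St_j$ in this permutation representation.

The maps of rank $t\leq j$ form $\binom ht_p$ orbits, classified by their kernels. The stabilizer of such a map is $N\rtimes\GL_{j-t}(\F_p)$, where $N$ is the unipotent radical of the parabolic subgroup which preserves the image. One has $\St_j^N=\St_t\otimes\St_{j-t}$. Moreover $\St_l$ has dimension $p^{\binom l2}$, is trivial for $l\leq1$, and has no non-zero invariants for $l\geq2$. So only $t=j$ and $t=j-1$ contribute, and the multiplicity is $r_j+r_{j-1}$. Since $L(0)=\sss$ and $r_0=1$, the lemma follows from (MP) by induction. \endproof

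\begin{cor}\label{cortype}
Let $\deg D\geq0$ and $h\geq1$. At the prime $p$, one has $K(h)_*H^0(D)=0$ if and only if $\deg D\geq h\log p$.
\end{cor}
\proof Let $p^j\leq\lambda<p^{j+1}$. If $j\geq h$, all the layers above $\SP^\lambda$ are $K(h)$-acyclic, because $r_i=0$ for $i>h$. Then $K(h)_*\SP^\lambda=K(h)_*H\Z=0$. If $j<h$, the Euler characteristic of $K(h)_*\SP^\lambda$ is the coefficient of $x^j$ in $Q_h(x)/(1-x)=\prod_{i=1}^{h-1}(1-p^ix)$, which is not zero. \endproof

For $\deg D\geq 0$, the minimal number of generators of $H^0(D)$ is $\lfloor\deg D/\log2\rfloor+2$ by \cite{RR2}. Corollary \ref{cortype} shows that this number is a stable homotopy invariant. It exceeds by one the least $h\geq1$ for which $K(h)_*H^0(D)\neq0$ at the prime $2$.

\section{The jumps of $\THH(D)$ and the zeta function}\label{sectjump}

In this section we define $\THH(D)$ and analyze its jumps. Smash products and colimits of spectra are understood in the derived sense.

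\subsection{The filtered ring $\cO$}

Let $\cN$ be the monoid of positive integers under multiplication, with its usual total order. A filtered spectrum is a functor from $\cN$ to spectra. Filtered spectra form a symmetric monoidal $\infty$-category for the Day convolution \cite[\S2.2.6]{Lu}
$$
(X\otimes Y)(n)=\colim_{ab\leq n}X(a)\wedge Y(b).
$$
We extend $X$ to $\R_+^*$ by $X(\lambda)=X(\lfloor\lambda\rfloor)$ for $\lambda\geq1$ and $X(\lambda)=0$ for $\lambda<1$. This extension and the functor $X\mapsto\colim X$ are left Kan extensions along maps of ordered monoids. So both are symmetric monoidal.

The product of the commutative $\Gamma$-ring $H\N$ restricts to maps $\SP^a\wedge\SP^b\to\SP^{ab}$. Thus $\cO=(\SP^n)_{n\in\cN}$ is a commutative algebra in filtered spectra, and $\cO(e^{\deg D})\simeq H^0(D)$ by Theorem \ref{thmtype}.

\begin{defn}
Let $\THH(\cO)$ be the realization of the cyclic filtered spectrum $[q]\mapsto\cO^{\otimes(q+1)}$. We set
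$$
\THH(D)=\THH(\cO)(e^{\deg D}),\qquad J_n={\rm cofibre}\big(\THH(\cO)(n-1)\to\THH(\cO)(n)\big).
$$
\end{defn}

Thus $\THH(D)$ is assembled from the spectra $H^0(D_0)\wedge\cdots\wedge H^0(D_q)$ with $\sum\deg D_i\leq\deg D$. It is the Hochschild complex of $\Z$ over $\sss$, with a bound on the norm of the chains. By (D), its colimit over $D$ is $\THH(\Z)$.

\begin{lem}\label{lemgr}
The spectrum $J_n$ is the part of weight $n$ of the Hochschild homology of the graded ring spectrum $\bigvee_{a\geq 1} R_a$. It is thus the realization of
\begin{equation}\label{bar}
[q]\mapsto\bigvee_{n_0\cdots n_q=n}R_{n_0}\wedge\cdots\wedge R_{n_q}.
\end{equation}
In particular $J_1=\sss$, and $J_n$ is contractible if $n\geq2$ is not a prime power.
\end{lem}
\proof Filtered spectra are freely generated, under colimits and desuspensions, by the symmetric monoidal category $\cN^{\rm op}$. Send $a\in\cN$ to the pointed set $S^0$ placed in weight $a$, and every non-identity arrow to the zero map. This is a symmetric monoidal functor to graded pointed sets, since $a<a'$ implies $ab<a'b$. It extends to a colimit-preserving symmetric monoidal functor from filtered to graded spectra. The extension is the associated graded functor $\gr$, because the two agree on $\cN^{\rm op}$. Hence $\gr\,\THH(\cO)=\THH(\gr\,\cO)$, which gives \eqref{bar}.

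Suppose that $n\geq 2$ is not a prime power. In each summand of \eqref{bar}, either some $n_i>1$ is not a prime power, or two of the $n_i$ are non-trivial powers of distinct primes. In both cases the summand is contractible by (N). \endproof

\subsection{The spectrum $M_n$ and its monodromy}

Let $n=p^k$, $k\geq1$, and write $R^{(j)}=R_{p^j}$. We represent the graded ring $\bigvee_jR^{(j)}$ by a cofibrant graded symmetric ring spectrum whose part of weight $j=0$ is $\sss$. The summands of \eqref{bar} are indexed by the decompositions $k=k_0+\cdots+k_q$. These form a simplicial set with the homotopy type of a circle, and we pass to its universal cover.

Let $Z$ be the simplicial set whose $q$-simplices are the sequences of integers
$$
i_0\leq i_1\leq\cdots\leq i_q\leq i_0+k,
$$
with faces and degeneracies given by omission and repetition. To such a simplex we assign the decomposition $k_0=i_0+k-i_q$, $k_l=i_l-i_{l-1}$ for $l\geq 1$. Omitting $i_l$ merges $k_l$ with the entry that follows it cyclically, as in the cyclic bar construction. The group $\Z$ acts freely on $Z$ by translation, and its orbits are the decompositions of $k$.

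\begin{defn}
Let $\tilde J_n$ be the realization of the simplicial spectrum
$$
[q]\mapsto\bigvee_{(i_0,\ldots,i_q)\in Z_q}R^{(k_0)}\wedge\cdots\wedge R^{(k_q)},
$$
with the Hochschild faces and degeneracies. We let $M_n=\Sigma\tilde J_n$, and denote by $\sigma$ the automorphism induced by the translation $i\mapsto i+1$.
\end{defn}

Since $\Z$ permutes the summands freely, $J_n$ is the spectrum of homotopy orbits of $\tilde J_n$. So $\Sigma J_n$ is the cofibre of $1-\sigma$ on $M_n$, that is, the mapping torus of $\sigma$.

A non-empty subset $I\subset\Z/k\Z$ cuts the circle $\R/k\Z$ into $\#I$ arcs. We write $\ell(a)$ for the length of an arc $a$, and set
$$
Y_I=\bigwedge_{a}\Sigma R^{(\ell(a))},
$$
where $a$ runs over these arcs.

\begin{prop}\label{propfilt}
The spectrum $M_n$ has a finite increasing filtration, preserved by $\sigma$, whose $t$-th layer is $\bigvee_{\#I=t}Y_I$ for $1\leq t\leq k$. On the layers, $\sigma$ maps $Y_I$ to $Y_{I+1}$ by the isomorphism which rotates the arcs.
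\end{prop}
\proof Call support of a simplex of $Z$ the set of the classes of $i_0,\ldots,i_q$ in $\Z/k\Z$. We filter $\tilde J_n$ by the cardinality of the support. For a simplex with support $I$, the non-zero $k_l$ are the lengths of the arcs of $I$. Since $R^{(0)}=\sss$, the corresponding summand is
$$
R_I=\bigwedge_aR^{(\ell(a))}.
$$
A face or degeneracy which preserves the support only deletes or inserts a factor $R^{(0)}$. It is the identity of $R_I$ when the factors are labelled by the arcs.

Let $Z_I\subset Z$ consist of the simplices with support contained in $I$, and let $\partial Z_I$ be the union of the $Z_{I'}$ with $I'\subsetneq I$. The $t$-th layer of $\tilde J_n$ is then
$$
\bigvee_{\#I=t}R_I\wedge(Z_I/\partial Z_I).
$$
Enumerate the vertices of $Z_I$ in increasing order. This identifies $Z_I$ with the simplicial complex on $\Z$ which is the union of the simplices $\{i,\ldots,i+t\}$. Each of these meets the union of the preceding ones in a face, so $Z_I$ is contractible.

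Let $\Delta^I$ be the geometric simplex with vertex set $I$. Reduction of the vertices modulo $k$ defines maps $|Z_I|\to\Delta^I$. They are homotopy equivalences, and they are compatible with inclusions and with translation. As $Z_I\cap Z_{I'}=Z_{I\cap I'}$, they induce by gluing equivalences $Z_I/\partial Z_I\to\Delta^I/\partial\Delta^I$. Finally, the suspension of $\Delta^I/\partial\Delta^I$ is the one-point compactification of $(0,\infty)^I$. It is thus the smash product of copies of $S^1$ indexed by $I$, or equivalently by the arcs of $I$. Distributing these circles among the factors of $R_I$ gives $Y_I$, compatibly with translation. \endproof

\begin{proof}[Proof of Theorem \ref{main} $(i)$]
By \eqref{bottom}, the first non-zero homotopy group of $Y_I$ lies in degree $\sum_a(2p^{\ell(a)}-1)$. One has $2p^j-1>j(2p-1)$ for $j\geq2$. So all the layers of $M_n$ except the last one are $k(2p-1)$-connected. The last layer is $(\Sigma R_p)^{\wedge k}$, whose first non-zero homotopy group is $(\Z/p)^{\otimes k}=\Z/p$, in degree $k(2p-1)$. The long exact sequence of homotopy groups gives the result.
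\end{proof}

\subsection{The Lefschetz numbers of $\sigma$}

We keep $n=p^k$ and fix $h\geq1$. We write $\sdim$ and $\Str$ for the dimension and the trace of $\Z/2$-graded spaces, counted with signs.

\begin{proof}[Proof of Theorem \ref{main} $(ii)$]
By Lemma \ref{lemrank}, the space $\cH_h(\Sigma R^{(j)})$ is finite dimensional. Its signed dimension $b_j=(-1)^{j+1}r_j$ satisfies, by \eqref{poly},
$$
\sum_{j\geq1}b_jx^j=1-Q_h(x).
$$
By Proposition \ref{propfilt}, $\cH_h(M_n)$ is finite dimensional, and the trace of $\sigma^m$ is the sum of its traces on the $\cH_h(Y_I)$ with $I+m=I$.

Let $g=\gcd(m,k)$. The condition $I+m=I$ means that $I$ is the inverse image of a non-empty subset $I'\subset\Z/g\Z$. In that case $Y_I=Y_{I'}^{\wedge k/g}$. Since $m/g$ is prime to $k/g$, the map $\sigma^m$ permutes these $k/g$ factors in a single cycle. For a $\Z/2$-graded space $V$, the signed trace of such a cycle on a tensor power of $V$ is $\sdim V$. By the K\"unneth formula, the left hand side of \eqref{lef} is therefore
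$$
N_g=\sum_{\emptyset\neq I'\subset\Z/g\Z}\ \prod_a b_{\ell(a)},
$$
where $a$ runs over the arcs of $I'$ in $\R/g\Z$.

A subset $I'$ is determined by three data: the length $j$ of the arc which contains the point $\frac12$, one of the $j$ possible positions of this arc, and the ordered list of the lengths of the other arcs. Hence
$$
\sum_{g\geq1}N_gx^g=\frac{\sum_jjb_jx^j}{1-\sum_jb_jx^j}=-\frac{xQ_h'(x)}{Q_h(x)}=\sum_{i=0}^{h-1}\frac{p^ix}{1-p^ix}.
$$
So $N_g=1+p^g+\cdots+p^{(h-1)g}=\#\PP^{h-1}(\F_{p^g})$. This is the number of fixed points of ${\rm Frob}_p^m$ on $\PP^{h-1}(\F_{p^k})$.
\end{proof}

For $m=0$ we get $\sdim\,\cH_h(M_{p^k})=\sum_{i<h}p^{ik}$. Formula \eqref{zeta} then follows from the expansion $\log\zeta(s)=\sum_{p,k}p^{-ks}/k$.

Formula \eqref{lef} has a natural formulation in the Witt ring $\W_0(\sss)\subset\Z[\Q/\Z]$ computed in \cite[Theorem 1.1]{CCseg}. A finite set with an endomorphism defines an element of this ring, the formal sum of its non-zero eigenvalues. The traces of all powers determine the eigenvalues. So the signed sum of the eigenvalues of $\sigma$ on $\cH_h(M_n)$ is the class of $(\PP^{h-1}(\F_n),{\rm Frob}_p)$ in $\W_0(\sss)$.

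\section{Height one: Riemann--Roch and Serre duality}\label{sectone}

In this section we compute $\THH(D)$ itself after $K(1)$-localization. At this height the ring $\cO$ becomes a truncation of the unit, and its Hochschild homology has a geometric model.

\subsection{The truncated unit}

Let $\cC$ be the category of $K(1)$-local spectra or that of rational spectra, and let $\one$ be its unit.

\begin{lem}\label{lemtrunc}
Let $b\geq2$ be an integer, and let $A$ be a commutative algebra in $\cN$-filtered objects of $\cC$. Suppose that the unit $\one\to A(n)$ is an equivalence for $n<b$, and that $A(n)=0$ for $n\geq b$. Then there are $\T$-equivariant equivalences
$$
\THH(A)(n)\simeq\one\wedge S^{V_d},\qquad d=\lfloor\log n/\log b\rfloor,
$$
under which the transition maps are induced by the inclusions $V_d\subset V_{d+1}$.
\end{lem}
\proof We first show that $A$ is unique. Replacing $X(n)$ by $0$ for $n\geq b$ is a localization of filtered objects. Its acyclic objects are those which vanish for $n<b$, and they form a tensor ideal. So the localization is symmetric monoidal \cite[Proposition 2.2.1.9]{Lu}. By hypothesis $A$ is the localization of the unit, and is thus the initial commutative algebra among the local objects. We may therefore compute with any model of $A$.

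Let $Y$ be a finite complex with a base point $*$ and a second vertex $o$. Set $\Sym^dY=Y^{\wedge d}/\Sigma_d$, with $\Sym^0Y=S^0$. Adjoining the point $o$ gives cofibrations $\Sym^dY\to\Sym^{d+1}Y$. They make $\Sym\,Y$ a commutative monoid in pointed spaces filtered by $(\N,+)$. The unit of the Day convolution is $\Sym\{o,*\}$, and the convolution of commutative monoids is their pushout under this unit. Since $\Sym$ is the free commutative monoid functor, it preserves pushouts, and
\begin{equation}\label{push}
\Sym\,Y\otimes\Sym\,Y'=\Sym\big(Y\cup_{\{o,*\}}Y'\big).
\end{equation}
The transition maps being cofibrations, this is also the derived convolution.

Take $Y=[0,1]$ with $o=0$ and $*=1$, and let $\Pi=\Sym\,Y$. Then $\Pi(0)=S^0$, and $\Pi(d)$ is contractible for $d\geq1$. Left Kan extension along $d\mapsto b^d$ is symmetric monoidal, and it assigns to $n$ the term of index $\lfloor\log n/\log b\rfloor$. It takes $\one\wedge\Pi$ to an algebra which satisfies the hypotheses, hence to $A$.

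It remains to compute the cyclic bar construction of $\Pi$. Let $S^1_\bullet$ be the standard cyclic set, which has $q+1$ simplices in degree $q$ and realization $\T$. By \eqref{push}, $\Pi^{\otimes(q+1)}$ is $\Sym$ of the unreduced suspension of $S^1_q$, with poles $o$ and $*$. The degeneracies are cofibrations, and realization commutes with $\Sym^d$. The unreduced suspension of $\T$ is the Riemann sphere, with $o=0$, $*=\infty$ and $\T$ acting by rotations. So the realization in filtration $d$ is
$$
\Sym^d(\C\cup\{\infty\})=(\C^d/\Sigma_d)\cup\{\infty\}.
$$
The elementary symmetric functions identify $\C^d/\Sigma_d$ equivariantly with $V_d$. Adjoining the point $0$ corresponds to the inclusion $V_d\subset V_{d+1}$. \endproof

\subsection{The spectra $\THH_p(D)$}

Fix $p$, let $A=L_{K(1)}\cO$, and set $\THH_p(D)=L_{K(1)}\THH(D)$. Localization is symmetric monoidal and preserves colimits, so $\THH_p(D)=\THH(A)(e^{\deg D})$.

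\begin{proof}[Proof of Theorem \ref{rr} $(i)$ and Theorem \ref{main} $(iii)$]
For $n<p$ the unit $\sss\to\SP^n$ is a $p$-local equivalence, by (N). For $n\geq p$ the spectrum $\SP^n$ is $K(1)$-acyclic, by Corollary \ref{cortype}. So Lemma \ref{lemtrunc} applies to $A$ with $b=p$, and gives Theorem \ref{rr} $(i)$.

It also shows that $L_{K(1)}J_{p^k}$ is the localization of
$$
S^{V_k}/S^{V_{k-1}}=S^{V_{k-1}}\wedge(S^{\C(k)}/S^0)=S^{V_{k-1}\oplus\R}\wedge(\T/C_k)_+.
$$
This is the Thom space of a bundle of rank $2k-1$ over $\T/C_k$. Its $K(1)$-homology has dimension two, so $J_{p^k}$ is not contractible. With Lemma \ref{lemgr}, this completes the proof of Theorem \ref{main}.
\end{proof}

All the primes can be collected in a single formula in complex $K$-theory.

\begin{cor}
Let $\deg D\geq0$, $n=\lfloor e^{\deg D}\rfloor$ and $d_p=\lfloor\deg D/\log p\rfloor$. After localization with respect to $KU$ one has
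$$
H^0(D)\simeq\sss[1/n!],\qquad\THH(D)\simeq\sss[1/n!]\vee\bigvee_{p\leq n}\Sigma^{2d_p-1}\sss/p^\infty.
$$
\end{cor}
\proof By Corollary \ref{cortype}, each prime $p\leq n$ is invertible on $L_{KU}\SP^n$. By (N), the unit $\sss\to\SP^n$ becomes an equivalence once these primes are inverted. This gives the first formula.

Since $\cO$ is commutative, it is a retract of $\THH(\cO)$, and $\THH(D)=\SP^n\vee T$. By Lemma \ref{lemgr} and (N), $T$ is the wedge of $p$-power torsion spectra $T_p$ for $p\leq n$. As $\SP^n$ is $K(1)$-acyclic at such $p$, Theorem \ref{rr} $(i)$ gives $L_{K(1)}T_p\simeq L_{K(1)}S^{2d_p}$. Finally $T_p\simeq\Sigma^{-1}\sss/p^\infty\wedge T_p$, and smashing with $\sss/p^\infty$ turns $K(1)$-equivalences into $KU$-equivalences. \endproof

\subsection{Duality}

We now view $A$ as filtered by $\R_+^*$. Its twist by a divisor is the module $A(D)$ given by $\mu\mapsto A(\mu e^{\deg D})$. We define $\THC_p(D)$ as the spectrum of bimodule maps from the diagonal to its twist,
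$$
\THC_p(D)=\map_{A\otimes A}(A,A(D)).
$$

\begin{proof}[Proof of Theorem \ref{rr} $(ii)$]
By the proof of Lemma \ref{lemtrunc}, $A$ is the left Kan extension along $j\mapsto p^j$ of a $\Z$-filtered algebra $A_0$. One has $A_0(0)=\one$ and $A_0(j)=0$ for $j\neq0$. For $t\in\Z$, let $A_0\langle t\rangle$ be the module $j\mapsto A_0(j+t)$. The right adjoint of the Kan extension is the restriction to $p^\Z$. It takes $A(D)$ to $A_0\langle d\rangle$, where $d=\lfloor\deg D/\log p\rfloor$. By adjunction and extension of scalars,
$$
\THC_p(D)=\map_{A_0\otimes A_0}(A_0,A_0\langle d\rangle)=\map_{A_0}(\THH(A_0),A_0\langle d\rangle).
$$
For any $A_0$-module $M$, evaluation at the index $-d$ gives a natural map
$$
\map_{A_0}(M,A_0\langle d\rangle)\to\map(M(-d),\one).
$$
Both sides take colimits in $M$ to limits. On the generators $M=A_0\langle t\rangle$ both sides vanish if $t\neq d$, and the map is the identity of $\one$ if $t=d$. So the map is an equivalence for all $M$. Thus $\THC_p(D)$ is the dual of $\THH(A_0)(-d)$. This is $\THH_p(D')$, since $D'$ was chosen so that $\lfloor\deg D'/\log p\rfloor=-d$.
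\end{proof}

It follows that $\THC_p(D)$ is the $K(1)$-local sphere of dimension $2d$ when $d\leq0$, and vanishes when $d>0$. The Adams operations distinguish $K(1)$-local spheres of different even dimensions, so the integers $h^i_p(D)$ are well defined. One has
$$
h^0_p(D)=\max(d,0),\qquad h^1_p(D)=\max(-d,0),
$$
which proves \eqref{rrformula}. The dimensions computed in \cite{RR2} are $\dim_\sss H^0(D)=h^0_2(D)+2$ for $\deg D\geq0$, and $\dim_\sss H^1(D)=h^1_2(D)-1$ for $\deg D<0$.

\subsection{The base $\sss[\pm1]$}

The modules $\Vert H\Z\Vert_n$ of \cite{CCseg} form a second filtered commutative ring spectrum $\cO'$. It contains $\cO$, and $\cO'(1)=\sss[\pm1]$. The next proposition compares the two.

\begin{prop}\label{proppm}
There is a product decomposition of filtered commutative rings
$$
\cO'[\tfrac12]\simeq\cO[\tfrac12]\times\cB,\qquad\cB(n)=\big(\SP^n/\SP^{\lfloor n/2\rfloor}\big)[\tfrac12],
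$$
where the element $[-1]$ of $\sss[\pm1]$ acts by $-1$ on the first factor and by $1$ on the second. For $\deg D\geq0$ one has
$$
\pi_*\THH(\cO')(e^{\deg D})\otimes\Q=\Q\oplus\Q[2d],\qquad d=\lfloor\deg D/\log2\rfloor,
$$
where $\Q[2d]$ denotes a copy of $\Q$ in degree $2d$.
\end{prop}
\proof The idempotents $\frac12(1\mp[-1])$ lie in $\pi_0\cO'(1)[\frac12]$, so they split $\cO'[\frac12]$ into an odd and an even factor. Multiplication by $[-1]$ is the map $\phi\mapsto-\phi$. In the cofibre sequence of Theorem \ref{thmtype} $(ii)$, it exchanges the two copies of $\SP^n$ and is the identity on $\SP^{\lfloor n/2\rfloor}$.

The odd part of $\cO'(n)[\frac12]$ is therefore that of $(\SP^n\times\SP^n)[\frac12]$, onto which the first copy maps by an equivalence. So the ring map from $\cO[\frac12]$ to the odd factor is an equivalence. The even part of the product is the diagonal copy of $\SP^n[\frac12]$, which gives the formula for $\cB(n)$.

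Hochschild homology preserves finite products. By Lemma \ref{lemgr} and (N), $\THH(D)\otimes\Q=\Q$. Rationally $\cB(1)=\Q$, and $\cB(n)=0$ for $n\geq2$. So Lemma \ref{lemtrunc} applies to $\cB\otimes\Q$ with $b=2$, and gives the summand $\Q[2d]$. \endproof

Thus at every odd prime, Theorems \ref{main} and \ref{rr} hold for the odd part of the ring $\cO'$ of \cite{CCseg}. The even part carries one more orbit, of length $\log2$, which is visible in characteristic zero. It comes from the relation $[1]+[-1]=0$, which first holds in norm $2$. The integer $\lfloor\deg D/\log2\rfloor$ which governs the Riemann--Roch formula of \cite{RR2} can therefore already be read from the rational Hochschild homology of $\spzb$ over $\sss$.

\begin{thebibliography}{99}

\bibitem{AS} G.~Angelini-Knoll, A.~Salch, \emph{A May-type spectral sequence for higher topological Hochschild homology}, arXiv:1612.00541.

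\bibitem{AD} G.~Arone, W.~Dwyer, \emph{Partition complexes, Tits buildings and symmetric products}, Proc. London Math. Soc. 82 (2001), 229--256.

\bibitem{Br} M.~Brun, \emph{Topological Hochschild homology of $\Z/p^n$}, J. Pure Appl. Algebra 148 (2000), 29--76.

\bibitem{Co} A.~Connes, \emph{Trace formula in noncommutative geometry and the zeros of the Riemann zeta function}, Selecta Math. 5 (1999), 29--106.

\bibitem{CCprel} A.~Connes, C.~Consani, \emph{Absolute algebra and Segal's $\Gamma$-rings}, J. Number Theory 162 (2016), 518--551.

\bibitem{CCscal} A.~Connes, C.~Consani, \emph{Geometry of the scaling site}, Selecta Math. 23 (2017), 1803--1850.

\bibitem{CCseg} A.~Connes, C.~Consani, \emph{Segal's Gamma rings and universal arithmetic}, arXiv:2004.08879.

\bibitem{RR1} A.~Connes, C.~Consani, \emph{Riemann--Roch for $\spzb$}, Bull. Sci. Math. 187 (2023).

\bibitem{RR2} A.~Connes, C.~Consani, \emph{Riemann--Roch for the ring $\Z$}, C. R. Math. Acad. Sci. Paris 362 (2024), 229--235.

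\bibitem{CCperi} A.~Connes, C.~Consani, \emph{Cyclic and pericyclic coefficients: from local $\F_1$-points to Fontaine theory and topological cyclic homology}, arXiv:2612.29718.

\bibitem{De} C.~Deninger, \emph{Some analogies between number theory and dynamical systems on foliated spaces}, Proceedings of the ICM (Berlin, 1998), Vol. I, 163--186.

\bibitem{DGM} B.~Dundas, T.~Goodwillie, R.~McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.

\bibitem{He} L.~Hesselholt, \emph{Topological Hochschild homology and the Hasse--Weil zeta function}, Contemp. Math. 708 (2018), 157--180.

\bibitem{HM} L.~Hesselholt, I.~Madsen, \emph{Cyclic polytopes and $K$-theory of truncated polynomial algebras}, Invent. Math. 130 (1997), 73--97.

\bibitem{HKR} M.~Hopkins, N.~Kuhn, D.~Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. 13 (2000), 553--594.

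\bibitem{HS} M.~Hovey, N.~Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. 139 (1999), no. 666.

\bibitem{Ig} K.~Igusa, \emph{Cyclic homology and the determinant of the Cartan matrix}, J. Pure Appl. Algebra 83 (1992), 101--119.

\bibitem{Lu} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{MP} S.~Mitchell, S.~Priddy, \emph{Stable splittings derived from the Steinberg module}, Topology 22 (1983), 285--298.

\bibitem{Mo} B.~Morin, \emph{Topological Hochschild homology and Zeta-values}, arXiv:2011.11549.

\bibitem{Na} M.~Nakaoka, \emph{Cohomology mod $p$ of symmetric products of spheres}, J. Inst. Polytech. Osaka City Univ. Ser. A 9 (1958), 1--18.

\bibitem{Re} C.~Rezk, \emph{The units of a ring spectrum and a logarithmic cohomology operation}, J. Amer. Math. Soc. 19 (2006), 969--1014.

\bibitem{Sa} K.~Sankar, \emph{Steinberg summands in the free $\F_p$-module on the equivariant sphere spectrum}, arXiv:1711.05708.

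\bibitem{Sch} S.~Schwede, \emph{Stable homotopical algebra and $\Gamma$-spaces}, Math. Proc. Cambridge Philos. Soc. 126 (1999), 329--356.

\bibitem{We} P.~Welcher, \emph{Symmetric fiber spectra and $K(n)$-homology acyclicity}, Indiana Univ. Math. J. 30 (1981), 801--812.

\end{thebibliography}

\end{document}
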